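\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{{\mathbb C}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\bt}{{\bf t}}

\title{Taylor Terms of KP Tau Functions and\\ the Genus of the Spectral Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The logarithm of the KP tau function of an $(n,1)$ curve is known to be quadratic. We prove a converse that holds in every genus and uses only one Taylor term. Let $\tau$ be any formal tau function with $\tau(0)\neq0$, and let $m\geq4$. The rank of the term of degree $m$ in $\log\tau$ differs from the genus of $\tau$ by at most $3(m-2)(m-3)$, unless $m$ is odd and $\log\tau$ is even up to a linear form. With this exception, $\tau$ is algebro-geometric if and only if that one term has finite rank. The statement is false for $m=3$.
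\end{abstract}

\section{Introduction}

In \cite{N2020} Nakayashiki computed the tau function of the KP-hierarchy attached to the $(n,1)$ curve $y^n=x-\alpha$. It is the exponential of a polynomial of degree two, and it serves as a background for solitons. Thus for these curves of genus zero the Taylor series of $\log\tau$ has no terms of degree three or more. Here we show that this is the extreme case of a two-sided relation between the genus and a single Taylor term. The relation holds for arbitrary formal solutions, and the existence of a curve is part of the conclusion.

Let $\tau(\bt)$ be a formal tau function with $\tau(0)=1$, and write
\[
\log\tau(\bt)=F_1(\bt)+F_2(\bt)+F_3(\bt)+\cdots,
\]
where $F_m$ is homogeneous of degree $m$ and every $t_i$ has degree one. Let $r_m$ be the least number of linear forms in which $F_m$ is a polynomial. Let $g$ be the arithmetic genus of the spectral curve if $\tau$ is algebro-geometric of rank one, and let $g=\infty$ otherwise. Our main result is
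\begin{equation}\label{intro}
r_m\;\leq\; g\;\leq\; r_m+3(m-2)(m-3),\qquad m\geq4,
\end{equation}
provided that $m$ is even or $F_3\neq0$ (Theorem \ref{main}).

In particular, if the quartic term $F_4$ depends on finitely many linear forms, then $\tau$ comes from an algebraic curve. If $F_4=0$, that curve has genus at most six. Neither the proviso nor the condition $m\geq4$ can be removed (Example \ref{ex-cubic}). Some error term in (\ref{intro}) is necessary for every $m$ (Example \ref{ex-soliton}), but we do not claim that ours is the smallest possible.

The proof starts from the known expression of $F_m$ as a sum over $m$-cycles of products of a kernel $K(a,b)$ \cite{Zhou,ABDKS}. A flow that annihilates $F_m$ gives a first order deformation of $K$ that preserves the sum over $(m-1)$-cycles. We bound the dimension of the space of all such deformations modulo trivial ones. To do so we evaluate them at generic points, added one at a time. The freedom at a new point is governed by a functional equation, which we solve by taking residues.

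We now compare the result with earlier work. By the theorem of Mulase \cite{Mul1984}, a solution is algebro-geometric if and only if its orbit under the flows is finite dimensional; see also Shiota \cite{Shiota}. In our notation this condition asks that \emph{all} the $F_m$, $m\geq3$, depend on one finite set of linear forms. An elementary argument reduces it to the pair $F_3,F_4$ (Lemma \ref{stationary}). That argument is of the kind used to recover a kernel from its principal minors \cite{Loewy,Stevens,Mantelos}. The reduction to a single term and the bound (\ref{intro}) are, to our knowledge, new.

For completeness we also describe all tau functions of genus zero (Theorem \ref{main2}), which recovers the formula of \cite{N2020}. The explicit expression there is not new in substance. It reflects the known effect of a change of local coordinate \cite{DN,Zab}, and it is closely related to \cite{Giv} and to the role of the Grunsky coefficients in the dispersionless limit \cite{Teo,ABDKS}.

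Section 2 collects the facts on the Sato Grassmannian that we use, and section 3 states the results. Sections 4 to 7 contain the proof of (\ref{intro}). Section 4 translates the problem into one about the kernel, section 5 solves the functional equation, section 6 counts dimensions, and section 7 completes the argument. Genus zero is treated in section 8. Section 9 gives examples and a consequence for theta functions.

\section{Sato Grassmannian}

Put $\bt=(t_1,t_2,\ldots)$, $\partial_i=\partial/\partial t_i$ and $[z]=(z,z^2/2,z^3/3,\ldots)$. By a tau function we mean a formal power series $\tau(\bt)$ over $\C$ with $\tau(0)=1$ such that
\[
{\rm Res}_{z=0}\ \tau(\bt-[z])\,\tau(\bt'+[z])\,e^{\sum_i(t_i-t_i')z^{-i}}\frac{dz}{z^2}=0 .
\]
Its product with the exponential of a linear form is again a tau function.

The big cell of the Sato Grassmannian consists of the subspaces $U$ with $\C((z))=U\oplus z\C[[z]]$. Its points correspond bijectively to tau functions. The point of $\tau$ is spanned by the Taylor coefficients in $\bt$ of $\tau(\bt+[z])e^{-\sum_i t_iz^{-i}}$ \cite{SS,DJKM,Mul1994}.

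Define the kernel of $\tau$ by
\[
K(a,b;\bt)=\frac{\tau(\bt+[a]-[b])}{(a-b)\,\tau(\bt)},\qquad K(a,b)=K(a,b;0).
\]
Then
\begin{equation}\label{shape}
K(a,b)\in\frac1{a-b}+\C[[a,b]].
\end{equation}
Taking $\bt=-[b]$ in the description of $U$ we get
\begin{equation}\label{frame}
zK(z,b)=\sum_{j\geq0}\xi_j(z)b^j,\qquad \xi_j(z)=z^{-j}+O(z)\in U .
\end{equation}
A point of the big cell has exactly one basis of this form. Hence (\ref{shape}) and (\ref{frame}) determine $K$ from $U$, and every series of the form (\ref{shape}) is the kernel of exactly one tau function.

Every tau function satisfies the Fay identity \cite{SS,Shiota}
\begin{multline}\label{Fay}
\frac{(a-c)(d-b)}{(a-b)(c-d)(a-d)(c-b)}\,\frac{\tau(\bt+[a]-[b]+[c]-[d])}{\tau(\bt)}\\
=K(a,b;\bt)K(c,d;\bt)-K(a,d;\bt)K(c,b;\bt).
\end{multline}

Finally set
\[
A_U=\{f\in\C((z))\mid fU\subset U\},\qquad
g=\dim\frac{\C((z))}{A_U+\C[[z]]}.
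\]
We call $g\in\{0,1,\ldots,\infty\}$ the genus of $\tau$. The name is justified by the Krichever correspondence \cite{SW,Mul1984,Mul1994}. If $g<\infty$, then $A_U$ is the coordinate ring of $\Gamma\setminus\{\infty\}$, where $\Gamma$ is an integral projective curve of arithmetic genus $g$ and $\infty$ is a smooth point. Moreover $U$ is the space of sections over $\Gamma\setminus\{\infty\}$ of a torsion free sheaf of rank one, expanded in a formal coordinate and a formal trivialization at $\infty$. Conversely every point obtained from such data has finite genus. These tau functions are called algebro-geometric (of rank one).

\section{Ranks of Taylor terms and main results}

Write $F=\log\tau=\sum_{m\geq1}F_m$ as in the introduction. The grading is by degree and not by the usual weight, so $F_m$ may have infinitely many terms. Let $\mathcal D$ be the space of finite linear combinations of the $\partial_i$ with complex coefficients. Set
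\[
R_m=\{D\in\mathcal D\mid DF_m=0\},\qquad r_m=\dim\mathcal D/R_m,\qquad R=\bigcap_{m\geq3}R_m .
\]
We call $r_m$ the rank of $F_m$. The polarization of $F_m$ is a symmetric multilinear form on $\mathcal D$ with radical $R_m$. So $r_m$ is the least number of linear forms $\sum_{i=1}^\infty c_it_i$ in which $F_m$ is a polynomial. The space $R$ consists of the stationary flows, and $\dim\mathcal D/R=g$ by Lemma \ref{stationary} below.

\begin{theorem}\label{main}
Let $\tau$ be a tau function and $m\geq4$. Suppose that $m$ is even or that $F_3\neq0$. Then
\begin{equation}\label{defect}
\dim R_m/R\leq 3(m-2)(m-3).
\end{equation}
Consequently $r_m\leq g\leq r_m+3(m-2)(m-3)$.
\end{theorem}

The estimate (\ref{defect}) also applies when $g=\infty$. In the excluded case $F-F_1$ is even (Lemma \ref{even}), so that $F_m=0$ whatever the genus is.

\begin{corollary}
Under the assumptions of Theorem \ref{main}, $\tau$ is algebro-geometric if and only if $F_m$ is a polynomial in finitely many linear forms. If $F_m=0$, then $\tau$ comes from a curve of arithmetic genus at most $3(m-2)(m-3)$.
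\end{corollary}

Genus zero is described as follows.

\begin{theorem}\label{main2}
The following conditions are equivalent.

\noindent(i) $F_3$ and $F_4$ do not depend on $t_1$.

\noindent(ii) $F_m=0$ for all $m\geq3$.

\noindent(iii) $U=\chi\,\C[y]$ for some $y\in z^{-1}+z\C[[z]]$ and $\chi\in1+z\C[[z]]$.

\noindent In this case $\tau=\exp\frac12\left(\sum q_{i,j}t_it_j+\sum L_it_i\right)$, where
\begin{equation}\label{Grunsky}
\sum_{i,j\geq1}q_{i,j}\frac{a^ib^j}{ij}=\log\frac{y(a)-y(b)}{a^{-1}-b^{-1}},
\qquad
\sum_{i\geq1}L_i\frac{z^i}{i}=\log\frac{\chi(z)^2}{-z^2y'(z)}.
\end{equation}
\end{theorem}

\section{Cycle sums and stationary flows}

Let $\nabla(z)=\sum_{i\geq1}z^{i-1}\partial_i$. Put $d=z$ and $c=z+\varepsilon$ in (\ref{Fay}), and take the constant term in $\varepsilon$. The result is
\begin{equation}\label{nabla}
\nabla(z)K(a,b;\bt)=-K(a,z;\bt)K(z,b;\bt)+\Bigl(\frac1{a-z}-\frac1{b-z}\Bigr)K(a,b;\bt).
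\end{equation}
For $m\geq2$ define the cycle sum
\[
C_m(z_1,\ldots,z_m;\bt)=\sum_{\sigma}\prod_{i=1}^mK(z_i,z_{\sigma(i)};\bt),
\]
where $\sigma$ runs over the $m$-cycles in $S_m$. Then
\begin{equation}\label{cycle}
\nabla(z_1)\cdots\nabla(z_m)F(\bt)=(-1)^{m-1}C_m(z_1,\ldots,z_m;\bt)-\frac{\delta_{m,2}}{(z_1-z_2)^2}.
\end{equation}
This formula is due to Zhou \cite[Theorem 5.3]{Zhou}; see also \cite{ABDKS}. It follows quickly from (\ref{nabla}). The case $m=2$ is the limit $b\to a$. Each further $\nabla$ inserts one point into a cycle, while the contributions of the last term of (\ref{nabla}) cancel around the cycle.

We write $C_m$ for the value at $\bt=0$. Note that $C_2\neq0$, and that for $m\geq3$ we have $C_m=0$ if and only if $F_m=0$.

For $X\in\C[[a,b]]$ let $\dot C_m[X]$ be the coefficient of $\varepsilon$ in the cycle sum formed from $K+\varepsilon X$. It vanishes when $X$ lies in
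\[
\mathcal G=\{(\phi(a)-\phi(b))K(a,b)\mid\phi\in\C[[z]]\}.
\]
For $D\in\mathcal D$ set
\begin{equation}\label{XD}
X_D=DK(a,b;\bt)\big|_{\bt=0}=K(a,b)\bigl((DF)([a]-[b])-(DF)(0)\bigr)\in\C[[a,b]].
\end{equation}
Applying $D$ to (\ref{cycle}) at $\bt=0$ gives
\begin{equation}\label{radical}
D\in R_{m+1}\iff\dot C_m[X_D]=0\qquad(m\geq2).
\end{equation}

\begin{lemma}\label{stationary}
For $D=\sum c_i\partial_i\in\mathcal D$ put $\hat D(z)=\sum c_iz^{-i}$. The following are equivalent:
\[
\text{(i) }D\in R,\quad \text{(ii) }D\in R_3\cap R_4,\quad \text{(iii) }X_D\in\mathcal G,\quad \text{(iv) }\hat D\in A_U+\C[[z]].
\]
In particular $\dim\mathcal D/R=g$.
\end{lemma}

\begin{proof}
Clearly (i) implies (ii), and (iii) implies (i) by (\ref{radical}).

Assume (ii) and put $\gamma=X_D/K\in\C[[a,b]]$. Write $K_{ij}=K(z_i,z_j)$ and $\gamma_{ij}=\gamma(z_i,z_j)$. The equation $\dot C_2[X_D]=0$ says that $\gamma_{21}=-\gamma_{12}$. Then $\dot C_3[X_D]=0$ becomes
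\[
(K_{12}K_{23}K_{31}-K_{13}K_{32}K_{21})(\gamma_{12}+\gamma_{23}+\gamma_{31})=0.
\]
The first factor is non-zero, since its product with $(z_1-z_2)(z_2-z_3)(z_3-z_1)$ has constant term $2$. Setting $z_3=0$ in the second factor gives $\gamma(a,b)=\gamma(a,0)-\gamma(b,0)$, which is (iii).

It remains to compare (iii) with (iv). Expanding (\ref{nabla}) in $z$ we get $X_D=(\hat D(a)-\hat D(b))K-Y$, where $aY$ is a finite sum of products $\xi_j(a)\eta_j(b)$ with $\eta_j\in\C((b))$. For $\phi\in\C[[z]]$ and $f=\hat D-\phi$ this gives
\[
a\bigl(X_D-(\phi(a)-\phi(b))K\bigr)=f(a)\,aK-f(b)\,aK-aY .
\]
Expand in powers of $b$. The coefficients on the left lie in $a\C[[a]]$, and those of the last two terms on the right lie in $U$. Since $U\cap a\C[[a]]=0$, the left side vanishes if and only if $f\xi_j\in U$ for all $j$, that is, $f\in A_U$.
\end{proof}

\begin{lemma}\label{even}
The following are equivalent.

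\noindent(i) $F_3=0$.

\noindent(ii) $\partial_a\partial_b\log\bigl(-K(a,b)/K(b,a)\bigr)=0$.

\noindent(iii) $F_m=0$ for all odd $m\geq3$.
\end{lemma}

\begin{proof}
The equation $C_3(a,b,0)=0$ expresses $K(a,b)/K(b,a)$ as a function of $a$ times a function of $b$. So (i) implies (ii). The power series $-K(a,b)/K(b,a)$ equals $1$ at $a=b$. Under (ii) it therefore has the form $\chi(a)/\chi(b)$, and reversing all cycles gives $C_m=(-1)^mC_m$. So (ii) implies (iii), which contains (i).
\end{proof}

\section{Residues of path sums}

In this section and the next we fix an integer $p\geq2$ and assume one of the following.
\begin{itemize}
\item[(A)] $C_j\neq0$ for $3\leq j\leq p+1$.
\item[(B)] $K(b,a)=-K(a,b)$, the integer $p$ is even, and $C_p\neq0$.
\end{itemize}

We use an infinite supply of independent variables. For a finite set $I$ of them, let $\K_I$ be the fraction field of the ring of formal power series in $I$. Let $\K$ be the union of these fields. Permutations of the variables are automorphisms of $\K$. If $b\notin I$, the kernel of $\partial_b$ on $\K_{I\cup\{b\}}$ is $\K_I$, as one sees by expanding in $b$.

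Fix a variable $a$ and a finite set $I\ni a$ of parameters. In this section a \emph{function} is an element $f=f(b)$ of $\K_{I\cup\{b\}}$, and a \emph{constant} is an element of $\K_I$. The substitution $b=a+s$ embeds the functions in $\K_I((s))$. We call $f$ \emph{regular} if this expansion has no pole. Put
\[
\psi_j(b)=\frac{1}{j!}\partial_a^jK(a,b),\qquad \psi_j^*(b)=\frac1{j!}\partial_a^jK(b,a),\qquad\psi=\psi_0,\quad\psi^*=\psi_0^* .
\]
By (\ref{shape}) the polar parts of $\psi_j$ and $\psi_j^*$ are $-s^{-j-1}$ and $s^{-j-1}$. So a pair of functions $(f,h)$ has a unique decomposition
\begin{equation}\label{decomp}
f=\sum_{j\geq0}f_j\psi_j+f_+,\qquad h=\sum_{j\geq0}h_j\psi_j^*+h_+,
\end{equation}
where the sums are finite, $f_j,h_j$ are constants, and $f_+,h_+$ are regular. For $i\geq0$ set $f^{[i]}=\sum_jf_{i+j}\psi_j$ and $h^{[i]}=\sum_jh_{i+j}\psi_j^*$.

For $l\geq1$ and new variables $b_1,\ldots,b_l$ define the path sums
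\begin{align*}
B_l(f,h)&=\sum_{\sigma\in S_l}f(b_{\sigma(1)})K(b_{\sigma(1)},b_{\sigma(2)})\cdots K(b_{\sigma(l-1)},b_{\sigma(l)})h(b_{\sigma(l)}),\\
\Lambda_l(f,h)&=B_l(f,\psi^*)+B_l(\psi,h).
\end{align*}
Cutting each cycle at $a$ shows that $B_l(\psi,\psi^*)=C_{l+1}(a,b_1,\ldots,b_l)$. Thus $\Lambda_l(f,h)$ is the variation of this cycle sum when only the two edges at $a$ are varied. For any function $\nu$ we have
\begin{equation}\label{level2}
\Lambda_2(\nu\psi,\nu\psi^*)=(\nu(b_1)+\nu(b_2))\,C_3(a,b_1,b_2).
\end{equation}
We shall use several times that $\nu(b_1)+\nu(b_2)=0$ forces $\nu=0$.

\begin{lemma}\label{residue}
For $l\geq2$,
\[
{\rm Res}_{b_l=a}\,(b_l-a)^i\Lambda_l(f,h)=
\begin{cases}
\Lambda_{l-1}(f_+,-h_+),& i=0,\\
\Lambda_{l-1}(-f^{[i]},h^{[i]}),& i\geq1.
\end{cases}
\]
\end{lemma}

\begin{proof}
A term of $B_l(f,h)$ has no pole at $b_l=a$ unless $b_l$ is the first or the last point of the path. For $k<l$ we have $K(a+s,b_k)=\sum_j\psi_j(b_k)s^j$ and $K(b_k,a+s)=\sum_j\psi_j^*(b_k)s^j$. Hence
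\begin{align*}
{\rm Res}_{s=0}\,s^if(a+s)K(a+s,b_k)&=-f^{[i]}(b_k),\\
{\rm Res}_{s=0}\,s^iK(b_k,a+s)h(a+s)&=h^{[i]}(b_k).
\end{align*}
It follows that
\[
{\rm Res}_{b_l=a}(b_l-a)^iB_l(f,h)=B_{l-1}(f,h^{[i]})-B_{l-1}(f^{[i]},h).
\]
Apply this to $(f,\psi^*)$ and to $(\psi,h)$. The operation $[i]$ fixes $\psi$ and $\psi^*$ when $i=0$, and annihilates them when $i\geq1$.
\end{proof}

\begin{lemma}\label{regular}
Let $l\geq1$, and let $f,h$ be regular with $\Lambda_l(f,h)=0$. Then $h/\psi^*=(-1)^lf/\psi$. If moreover $l\geq2$ and $C_3\neq0$, then $f=h=0$.
\end{lemma}

\begin{proof}
Repeated use of Lemma \ref{residue} with $i=0$ gives $\Lambda_j(f,(-1)^{l-j}h)=0$ for $1\leq j\leq l$. Since $\Lambda_1(f,h)=f\psi^*+\psi h$, the case $j=1$ is the first assertion. The case $j=2$ then reads $\Lambda_2(\nu\psi,\nu\psi^*)=0$ with $\nu=f/\psi$. If $C_3\neq0$, this gives $\nu=0$ by (\ref{level2}).
\end{proof}

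Take another variable $c$, and put
\[
P=B_{p-1}(K(c,\cdot),\psi^*),\qquad P'=B_{p-1}(\psi,K(\cdot,c)).
\]
Both are symmetric in $b_1,\ldots,b_{p-1}$.

\begin{lemma}\label{nondeg}
In case (A), $P$ and $P'$ are linearly independent over $\K_{\{a,c\}}$. In case (B), $P+P'\neq0$.
\end{lemma}

\begin{proof}
Take $I=\{a,c\}$. For constants $\lambda,\lambda'$ we have $\lambda P+\lambda'P'=\Lambda_{p-1}(f,h)$, where $f=\lambda K(c,\cdot)$ and $h=\lambda'K(\cdot,c)$ are regular. Suppose that this vanishes.

In case (A) with $p\geq3$, Lemma \ref{regular} gives $\lambda=\lambda'=0$. In case (A) with $p=2$ the equation is
\[
\lambda K(c,b)K(b,a)+\lambda'K(a,b)K(b,c)=0 .
\]
Its residue at $b=a$ shows that $(\lambda,\lambda')=\kappa\,(K(a,c),K(c,a))$ for a constant $\kappa$. The equation becomes $\kappa\, C_3(a,b,c)=0$, so $\kappa=0$.

In case (B) take $\lambda=\lambda'=1$. Antisymmetry of $K$ gives $h/\psi^*=f/\psi\neq0$. As $p-1$ is odd, this contradicts Lemma \ref{regular}.
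\end{proof}

The pair ${\bf e}=(\psi,-\psi^*)$ always solves $\Lambda_p=0$. There is at most one further independent solution.

\begin{prop}\label{symbol}
Consider the equation $\Lambda_p(f,h)=0$, with the extra condition $f=h$ in case (B). Either every solution is a constant multiple of ${\bf e}$, or we are in case (A) and the solutions are the combinations, with constant coefficients, of ${\bf e}$ and
\[
{\bf e}'=(\psi_1+\mu\psi,\ \psi_1^*+\mu\psi^*).
\]
Here $\mu=\mu(a,b)\in\K_{\{a,b\}}$ is regular and does not depend on $I$.
\end{prop}

\begin{proof}
Decompose a solution as in (\ref{decomp}). Let $k$ be the largest index with $(f_k,h_k)\neq(0,0)$, and put $k=0$ if there is none. If $k\geq1$, Lemma \ref{residue} with $i=k$ gives $(h_k-f_k)C_p=0$. Therefore
\begin{equation}\label{top}
f_k=h_k\neq0\qquad\text{if }k\geq1 .
\end{equation}

In case (B) we have $\psi_j^*=-\psi_j$ and $f=h$. Hence $h_j=-f_j$ and $h_+=f_+$, and (\ref{top}) forces $k=0$. Then $(f,h)-f_0{\bf e}=(f_+,f_+)$ is a regular solution. Since $p$ is even, Lemma \ref{regular} gives $-f_+/\psi=f_+/\psi$. So $f_+=0$, as required.

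Now assume (A). We first show that $k\leq1$. If $k\geq2$, Lemma \ref{residue} with $i=k-1$ gives
\[
\Lambda_{p-1}(-f_k\psi_1-f_{k-1}\psi,\ f_k\psi_1^*+h_{k-1}\psi^*)=0 .
\]
For $p\geq3$ a further residue with $i=1$ yields $2f_kC_{p-1}=0$, which is impossible. For $p=2$ the equation says that
\[
\frac{\psi_1}{\psi}-\frac{\psi_1^*}{\psi^*}=\partial_a\log\Bigl(-\frac{K(a,b)}{K(b,a)}\Bigr)
\]
does not depend on $b$. By Lemma \ref{even} this contradicts $C_3\neq0$. Thus $k\leq1$, and $f_1=h_1$ by (\ref{top}).

Next, Lemma \ref{residue} with $i=0$ gives $\Lambda_{p-1}(f_+,-h_+)=0$. By Lemma \ref{regular}, $f_+=h_+=0$ if $p\geq3$, and $f_+/\psi=h_+/\psi^*$ if $p=2$. In either case
\[
(f,h)=\frac{f_0-h_0}{2}\,{\bf e}+(f_1\psi_1+\nu\psi,\ f_1\psi_1^*+\nu\psi^*),\qquad
\nu=\frac{f_0+h_0}{2}+\frac{f_+}{\psi}.
\]
The function $\nu$ is regular, and it is a constant if $p\geq3$. Using (\ref{level2}) when $p=2$, the equation $\Lambda_p(f,h)=0$ becomes
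\[
f_1\,\partial_aC_{p+1}+(\nu(b_1)+\nu(b_2))\,C_{p+1}=0,
\]
where $C_{p+1}=C_{p+1}(a,b_1,\ldots,b_p)\neq0$.

If $f_1=0$, then $\nu=0$. If $f_1\neq0$, then $\mu=\nu/f_1$ satisfies
\[
\mu(b_1)+\mu(b_2)=-\partial_aC_{p+1}/C_{p+1}.
\]
This determines $\mu$ uniquely. Differentiating it shows that $\mu$ involves no parameter other than $a$.
\end{proof}

\section{Deformations preserving one cycle sum}

Let $\mathcal T$ be the space of all $X\in\C[[a,b]]$ with $\dot C_{p+1}[X]=0$. In case (B) we also require $X(a,b)=X(b,a)$. In both cases $\mathcal G\subset\mathcal T$.

\begin{prop}\label{rigid}
Under (A) or (B), $\dim\mathcal T/\mathcal G\leq3p(p-1)$.
\end{prop}

For the proof we consider the same linear equation on finitely many generic points. An \emph{array} on a finite set $I$ of variables is a family of elements $X_{xx'}\in\K$ indexed by the pairs $x\neq x'$ in $I$. In case (B) arrays are required to be symmetric.

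Let $\mathcal S_I$ be the $\K$-vector space of those arrays for which the cycle sum of $K(x,x')+\varepsilon X_{xx'}$ on each $(p+1)$-element subset of $I$ has no term linear in $\varepsilon$. These equations have coefficients in $\K_I$. The \emph{trivial} arrays $(\phi_x-\phi_{x'})K(x,x')$, with $\phi_x\in\K$, form a subspace $\mathcal G_I\subset\mathcal S_I$ of dimension $|I|-1$.

For $a\notin J$ let $E(a;J)$ be the kernel of the restriction $\mathcal S_{J\cup\{a\}}\to\mathcal S_J$. An element of it is a family $(f_x,h_x)=(X_{ax},X_{xa})$, $x\in J$, that satisfies $\Lambda_p=0$ on each $p$-element subset of $J$. Here $f_x,h_x$ take the place of $f(x),h(x)$. The dimension $d_j$ of $E(a;J)$ depends only on $j=|J|$. The values of ${\bf e}$ on $J$ lie in $E(a;J)$, so $1\leq d_j\leq2j$ for $j\geq1$. Adding the points one at a time gives
\begin{equation}\label{count}
\dim\mathcal S_J/\mathcal G_J\leq\sum_{j=1}^{|J|-1}(d_j-1).
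\end{equation}

\begin{lemma}\label{inj}
If $J\subset J'$ and $|J|\geq p$, the restriction $E(a;J')\to E(a;J)$ is injective. Moreover $d_p\leq2p-1$.
\end{lemma}

\begin{proof}
Suppose that an element vanishes on $J$, and let $c\in J'\setminus J$. For a subset $S\subset J$ with $p-1$ elements, the equation on $S\cup\{c\}$ is
\[
f_c\,P(S)+h_c\,P'(S)=0,
\]
where the variables of $S$ are substituted for $b_1,\ldots,b_{p-1}$. In case (B) we have $f_c=h_c$, and both vanish by Lemma \ref{nondeg}.

In case (A) take two such subsets $S,S'$ that differ in one element. Suppose that $P(S)/P'(S)=P(S')/P'(S')$. Then $P/P'$ is independent of one of the $b_i$, and by symmetry of all of them. This contradicts Lemma \ref{nondeg}. So the two equations are independent, and $f_c=h_c=0$.

Finally, for $|J|=p$ there is a single equation in at most $2p$ unknowns. It is non-trivial by Lemma \ref{nondeg}.
\end{proof}

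Thus $d_p\geq d_{p+1}\geq\cdots\geq1$. Let $N$ be the least integer such that $N\geq p+1$ and $d_N=d_{N+1}$. Then
\[
2p-1\geq d_p\geq d_{p+1}>d_{p+2}>\cdots>d_N\geq1 .
\]
Summing separately over $j<p$, $j=p$ and $j>p$ we get
\begin{equation}\label{sum}
\sum_{j=1}^N(d_j-1)\leq(p-1)^2+(2p-2)+\binom{2p-1}{2}=3p(p-1).
\end{equation}

\begin{lemma}\label{stable}
If $|J|=N$, then $E(a;J)$ is spanned by the values on $J$ of ${\bf e}$ and, if it exists, of ${\bf e}'$. In particular $d_N\leq2$.
\end{lemma}

\begin{proof}
We first show that $j\geq p+1$ and $d_j=d_{j+1}$ imply $d_{j+2}=d_j$. By Lemma \ref{inj}, every solution on $j$ points then extends uniquely to any further point. Take a solution on a set $J_0$ of $j$ points, and extend it separately to two new points $b$ and $c$.

Let $x\in J_0$. The solution on the $j$ points $(J_0\setminus\{x\})\cup\{b\}$ also extends to $c$. Since $|J_0\setminus\{x\}|\geq p$, Lemma \ref{inj} shows that its value at $c$ is the one already found. Hence all equations hold on $(J_0\setminus\{x\})\cup\{b,c\}$. Every $p$-element subset of $J_0\cup\{b,c\}$ omits some $x\in J_0$, so we have a solution on $J_0\cup\{b,c\}$. This proves $d_{j+2}=d_j$. By induction $d_j=d_N$ for all $j\geq N$.

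The space $E(a;J)$ has a basis with entries in $\K_I$, where $I=J\cup\{a\}$. Take a vector of this basis. Its unique extension to a new point $b$ is found by linear algebra over $\K_{I\cup\{b\}}$, so it defines a pair of functions $(f(b),h(b))$. The vector also extends to $J\cup\{b_1,\ldots,b_p\}$, and by uniqueness its value at $b_i$ is $(f(b_i),h(b_i))$. Hence $\Lambda_p(f,h)=0$.

By Proposition \ref{symbol}, $(f,h)$ is a combination of ${\bf e}$ and possibly ${\bf e}'$ with coefficients in $\K_I$. These two pairs involve only $a$ and $b$, so their values on $J\cup\{b_1,\ldots,b_p\}$ are defined and satisfy the equations. Subtract the corresponding combination from the extended vector. The difference vanishes at $b_1,\ldots,b_p$. By Lemma \ref{inj} it vanishes on $J$ as well.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rigid}]
Let $X^{(1)},\ldots,X^{(M)}\in\mathcal T$ with $M>3p(p-1)$. We show that they are linearly dependent modulo $\mathcal G$.

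Fix a set $J$ of $N$ variables other than $a,b,c$. For $\lambda\in\K_J^M$, the values of $X=\sum_i\lambda_iX^{(i)}$ give an element of $\mathcal S_I$ for every $I$. Let $W$ be the $\K_J$-vector space of those $\lambda$ for which this array is trivial on $J$. By (\ref{count}) and (\ref{sum}),
\begin{equation}\label{W}
\dim W\geq M-\sum_{j=1}^{N-1}(d_j-1)\geq d_N .
\end{equation}

Let $\lambda\in W$, so that $X_{xx'}=(\phi_x-\phi_{x'})K(x,x')$ on $J$ with $\phi_x\in\K_J$. On $J\cup\{a\}$ subtract the trivial array given by these $\phi_x$ and by $\phi_a=0$. The result lies in $E(a;J)$. By Lemma \ref{stable} it equals
\[
u(a)\,{\bf e}+v(a)\,{\bf e}',\qquad u(a),v(a)\in\K_{J\cup\{a\}}.
\]
If $d_N=1$ we put $v=0$ and omit all terms containing it. If $d_N=2$, the values of ${\bf e},{\bf e}'$ form a basis. Adding a common constant to the $\phi_x$ changes only $u$, so $v$ is a well defined $\K_J$-linear function of $\lambda$.

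Now work on $J\cup\{a,b\}$. Let $Z^a\in E(a;J\cup\{b\})$ be the array given by ${\bf e}'$, and define $Z^b$ by exchanging $a$ and $b$. From the array of $X$ subtract $v(a)Z^a+v(b)Z^b$ and the trivial array given by the $\phi_x$, $\phi_a=u(a)$, $\phi_b=u(b)$. The difference vanishes on $J\cup\{a\}$ and on $J\cup\{b\}$. It is therefore an element of $E(a;J\cup\{b\})$ that vanishes on $J$, and it is zero by Lemma \ref{inj}. Its $(a,b)$ entry gives
\begin{equation}\label{X}
X(a,b)=\Bigl(u(a)-u(b)+v(a)\bigl(\partial_a+\mu(a,b)\bigr)+v(b)\bigl(\partial_b+\mu(b,a)\bigr)\Bigr)K(a,b).
\end{equation}

The left side has no pole at $b=a$. By (\ref{shape}) and the regularity of $\mu$, the polar part of the right side is
\[
\frac{-\partial_av(a)+2\mu(a,a)v(a)}{a-b}.
\]
Hence $\partial_av=2\mu(a,a)v$. The solutions of this equation in $\K_{J\cup\{a\}}$ form a space of dimension at most one over $\K_J$. So the map $\lambda\mapsto v$ has rank at most $d_N-1$, whether $d_N$ is $1$ or $2$. By (\ref{W}) there is a non-zero $\lambda\in W$ with $v=0$.

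Put $\gamma^{(i)}=X^{(i)}/K\in\C[[a,b]]$. For this $\lambda$, equation (\ref{X}) says that $\sum_i\lambda_i\gamma^{(i)}(a,b)=u(a)-u(b)$. Therefore
\[
\sum_i\lambda_i\bigl(\gamma^{(i)}(a,b)+\gamma^{(i)}(b,c)-\gamma^{(i)}(a,c)\bigr)=0 .
\]
Clear the denominators of the $\lambda_i$ and take a suitable Taylor coefficient in the variables of $J$. This gives the same relation with complex numbers $\lambda_i$, not all zero. Setting $c=0$ we conclude that $\sum_i\lambda_iX^{(i)}\in\mathcal G$.
\end{proof}

\begin{remark}
Proposition \ref{rigid} concerns all tangent vectors to the big cell, and not only the flows. In case (A) it says that the single term $F_{p+1}$ determines $\tau$ to first order, up to exponentials of linear forms and at most $3p(p-1)$ further parameters.
\end{remark}

\section{Proof of Theorem \ref{main}}

Multiplying $\tau$ by $e^{-F_1}$ changes none of the spaces $R_j$, $j\geq3$. So we may assume $F_1=0$. We prove (\ref{defect}) by induction on $m$.

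Suppose first that $F_j=0$ for some $j$ with $4\leq j<m$, where $j$ is even or $F_3\neq0$. This cannot happen when $m=4$. Then $R_j=\mathcal D$, and the induction hypothesis gives
\[
\dim R_m/R\leq\dim R_j/R\leq3(j-2)(j-3)\leq3(m-2)(m-3).
\]

Suppose next that there is no such $j$, and put $p=m-2$. If $F_3\neq0$, then (A) holds. If $F_3=0$, then $m$ is even by assumption, and $F$ is even by Lemma \ref{even}. So $K(b,a)=-K(a,b)$. Also $C_p\neq0$, because either $p=2$ or $p$ is an even integer with $4\leq p<m$. Thus (B) holds. In this case $DF$ is odd for every $D\in\mathcal D$, so $X_D$ is symmetric by (\ref{XD}).

In both cases (\ref{radical}) shows that $D\mapsto X_D$ maps $R_m$ into $\mathcal T$. By Lemma \ref{stationary} it induces an injection $R_m/R\to\mathcal T/\mathcal G$. Proposition \ref{rigid} now gives (\ref{defect}).

The last assertion follows from $g=\dim\mathcal D/R=r_m+\dim R_m/R$. \qed

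\section{Proof of Theorem \ref{main2}}

Clearly (ii) implies (i). Assume (i). Lemma \ref{stationary} with $D=\partial_1$ gives an element $y\in A_U$ with polar part $z^{-1}$, and we may remove its constant term. Put $\chi=\xi_0$. Then $\chi\,\C[y]\subset U$. Both spaces are complements of $z\C[[z]]$, so they are equal, and (iii) holds. If (iii) holds, then $\C[y]\subset A_U$ and $g=0$. Hence $R=\mathcal D$, which is (ii).

To prove (\ref{Grunsky}), put $H(a,b)=(y(a)-y(b))/(a^{-1}-b^{-1})$. This is a symmetric power series with $H(a,0)=1$ and $H(z,z)=-z^2y'(z)$. We claim that
\[
K(a,b)=\frac{\chi(a)H(b,b)}{\chi(b)H(a,b)}\,\frac1{a-b}
=\frac{\chi(a)}{a}\,\frac{b\,y'(b)}{\chi(b)\,(y(a)-y(b))}.
\]
The middle expression has the form (\ref{shape}). The right one shows that, after multiplication by $a$, its coefficients in $b$ lie in $\chi(a)\C[y(a)]$. By section 2 these two properties characterize $K$.

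Now (\ref{cycle}) with $m=2$ gives
\[
\sum q_{i,j}a^{i-1}b^{j-1}=\frac{y'(a)y'(b)}{(y(a)-y(b))^2}-\frac1{(a-b)^2}=\partial_a\partial_b\log H(a,b).
\]
Integrating, we obtain the first formula of (\ref{Grunsky}). The second follows from $\tau([z])=zK(z,0)=\chi(z)$ and $2F_2([z])=\log H(z,z)$. \qed

\begin{remark}
The $(n,1)$ curve of \cite{N2020} is the case $\chi=1$, $y=z^{-1}(1-\alpha z^n)^{1/n}$. The first formula of (\ref{Grunsky}) is then the generating function found in \cite[section 8]{N2020}. Since $-z^2y'=(1-\alpha z^n)^{(1-n)/n}$, the second formula evaluates the double sum in \cite[Theorem 3.1]{N2020} as $L_{in}=-(n-1)\alpha^i$.
\end{remark}

\section{Solitons, theta functions and the cubic term}

The solitons of \cite[section 9]{N2020} are products of a tau function of genus zero with a finite sum of exponentials of linear forms. So they have finite genus. Already the simplest of them shows that $r_m$ can be smaller than $g$.

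\begin{example}\label{ex-soliton}
Let $\ell=\sum_i(\kappa_1^i-\kappa_2^i)t_i$ with $\kappa_1\neq\kappa_2$, and consider the one-soliton solution $\tau=1-w+we^{\ell}$. Then $F_m=Q_m(w)\ell^m/m!$, where
\[
Q_1=w,\qquad Q_{m+1}=w(1-w)Q_m'.
\]
By induction and Rolle's theorem, $Q_m$ has degree $m$, and for $m\geq2$ it has $m$ simple zeros in $[0,1]$, two of which are $0$ and $1$. Let $m\geq3$ and let $w$ be a zero of $Q_m$ in $(0,1)$. Then $F_m=0$ and $F_{m+1}\neq0$, so $r_m=0$ and $g=1$. Thus the vanishing of one Taylor term does not force genus zero, and the right side of (\ref{defect}) cannot be replaced by $0$ for any $m$.
\end{example}

For theta functions Theorem \ref{main} gives a statement that holds for every curve and at every point off the theta divisor.

\begin{corollary}
Let $\theta$ be the Riemann theta function of a compact Riemann surface of genus $g$. Let $\theta(\zeta)\neq0$, and let $m\geq4$ be even. Then the term of degree $m$ in the Taylor expansion of $\log\theta$ at $\zeta$ has rank at least $g-3(m-2)(m-3)$. In particular, for $g\geq7$ the fourth partial derivatives of $\log\theta$ have no common zero outside the theta divisor.
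\end{corollary}

\begin{proof}
Krichever's construction \cite{Kr,SW} gives a tau function of the form
\[
e^{Q(\bt)}\,\theta\Bigl(\zeta+\sum_it_i{\bf v}_i\Bigr)\Big/\theta(\zeta),
\]
where $Q$ has degree at most two and the vectors ${\bf v}_i$ span $\C^g$. Its point $U$ is a finitely generated module of rank one over the coordinate ring $A$ of the punctured curve. So $A_U$ lies in the fraction field of $A$ and is integral over $A$. As $A$ is integrally closed, $A_U=A$, and the tau function has genus $g$. Now apply Theorem \ref{main}.
\end{proof}

The last example shows that both assumptions of Theorem \ref{main} are needed.

\begin{example}\label{ex-cubic}
Let $\rho(z)=z^2e^z$ and $G(a,b)=1+(\rho(a)-\rho(b))^2$. For $\delta\in\{0,1\}$ the series
\[
K(a,b)=\Bigl(\frac1{a-b}+\delta\Bigr)G(a,b)
\]
has the form (\ref{shape}), so it is the kernel of a tau function. Since $G$ is symmetric, a direct computation gives
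\[
C_3=2\delta\,G(z_1,z_2)G(z_2,z_3)G(z_3,z_1).
\]
As a function of $z_1$ this is a combination of $1,\rho(z_1),\ldots,\rho(z_1)^4$. Hence $r_3\leq5$.

On the other hand
\begin{align*}
\partial_b\log K(z,b)\big|_{b=0}&=\frac1z-\frac{\delta}{1+z},\\
\partial_b^2\log K(z,b)\big|_{b=0}&=\frac1{z^2}-\frac{\delta}{(1+z)^2}-\frac{4\rho(z)}{1+\rho(z)^2}.
\end{align*}
These two functions are algebraically independent over $\C$, because $\rho$ is transcendental over $\C(z)$. By (\ref{frame}) they are polynomials in $\xi_1/\xi_0$ and $\xi_2/\xi_0$. If the genus were finite, all ratios of elements of $U$ would lie in the function field of a curve. Therefore $g=\infty$.

For $\delta=1$ the cubic term is non-zero and has finite rank, although $\tau$ is not algebro-geometric. So Theorem \ref{main} fails for $m=3$ with any constant. For $\delta=0$ we have $F_m=0$ for all odd $m\geq3$, so the assumption $F_3\neq0$ is necessary for odd $m$.
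\end{example}

\end{document}
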